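\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exmp}[subsection]{Example}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\medskip}

\newcommand{\Ae}{A^e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Cotor}{\mathrm{Cotor}}
\newcommand{\Hc}{H_{\mathrm{ctn}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\begin{center}
{\large\bf Cotensor products and Hochschild cohomology \\ without continuity}
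\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}

\begin{abstract}
Let $C$ be a coalgebra over a field $K$, with dual algebra $A$. When $C$ is
finite dimensional, $\Cotor^*_C(M,N)$ is the Hochschild cohomology
$H^*(A,M\otimes N)$. In infinite dimensions the known formula requires
continuous cochains. We show that whether continuity can be dropped depends
on the ground field.

If $K$ has characteristic $p$ and $[K:K^p]$ is finite, the ordinary formula
holds whenever $A$ is Noetherian and satisfies a polynomial identity. If
$[K:K^p]$ is infinite, or if $K$ has infinite transcendence degree over
$\mathbb{Q}$, it fails for every infinite dimensional coalgebra. Over the
remaining fields we prove failure under a finiteness hypothesis. This decides
the question, over every field, for all Noetherian PI algebras and for all
connected cocommutative coalgebras.

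\noindent
Keywords: comodule, cotensor product, Hochschild cohomology, profinite
algebra, discontinuous derivation
\end{abstract}

\section{Introduction}

The cotensor product $M\Box N$ and its derived functors $\Cotor^*(M,N)$ were
defined by Eilenberg and Moore \cite{EM} in terms of comodules. Abrams
\cite{Abr} showed that over a Frobenius algebra they can be computed by
ordinary module theory, and that over a symmetric algebra they are Hochschild
cohomology. Abrams and Weibel \cite{AW} then removed the Frobenius
hypothesis: for any finite dimensional coalgebra $C$ with dual algebra $A$,
\begin{equation}\label{eq:main}
\Cotor^*_C(M,N)\ \cong\ H^*(A,M\otimes N).
\end{equation}
For infinite dimensional $C$ they obtained a substitute, in which $A$ carries
a topology and only continuous cochains are allowed. Our subject is the range
of validity of (\ref{eq:main}) itself, with $A$ regarded as an abstract
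algebra. Borrowing Serre's term from group cohomology, we call $A$
{\bf good} if the natural map from the left side to the right side is an
isomorphism for all $M$ and $N$.

The answer depends on the ground field $K$. Call $K$ {\bf F-finite} if it has
characteristic $p>0$ and $[K:K^p]<\infty$. This includes the perfect fields
and the finitely generated fields of characteristic $p$. Over such a field,
theorem \ref{th:PI} extends (\ref{eq:main}) from finite dimensional algebras
to all Noetherian $A$ satisfying a polynomial identity (PI). Among these are
the quotients of power series rings, the algebras which are finite over them,
and the completed group algebras of virtually abelian compact $p$-adic Lie
groups.

Over most other fields no extension of any kind is possible. Theorem
\ref{th:large} shows that if $K$ has infinite transcendence degree over
$\mathbb{Q}$, or if $[K:K^p]$ is infinite, then $A$ is good {\it only} when it
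is finite dimensional. This applies to $\mathbb{R}$, $\mathbb{C}$ and
$\mathbb{Q}_p$, and it makes no assumption on the coalgebra. The proof uses
derivations of $K$, so it says nothing about a field such as $\mathbb{Q}$.
There we use an algebraic form of Sard's theorem, which gives the same
conclusion when the completed enveloping algebra of $A$ is Noetherian (theorem
\ref{th:zero}), and when $A$ is PI and $C$ has finite dimensional coradical
(corollary \ref{cor:zeroPI}).

These results are assembled in theorem \ref{th:main}. In particular, a
Noetherian PI algebra $A$ is good if and only if it is finite dimensional or
$K$ is F-finite. For commutative Noetherian $A$ we can also treat one pair of
artinian comodules at a time. Over a field which is not F-finite, the
comparison is an isomorphism exactly when $M\Box N$ is finite dimensional
(theorem \ref{th:pairs}). Two cases that we do not settle are stated at the
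end of the paper.

Apart from \cite{AW}, the closest earlier work is that of Positselski
\cite{Pos}. He proved that, for conilpotent $C$, the Ext groups of comodules
agree with those of $A$-modules if and only if every $\Ext^n_C(K,K)$ is finite
dimensional; see \cite{Sal} for graded comodules. This governs
(\ref{eq:main}) when one of $M$, $N$ is finite dimensional, and the ground
field plays no role there. For commutative complete local rings, Shaul
\cite{Sha} compared ordinary and analytic Hochschild cohomology with complete,
rather than discrete, coefficients. Dundas and Morrow \cite{DM} proved that
the Hochschild homology of commutative Noetherian F-finite rings is finitely
generated and continuous, and proposition \ref{pr:series} below is a close
relative of their results. That $K[[x]]$ has discontinuous derivations in
characteristic zero is classical.

\medskip
\noindent
{\bf Notation and Conventions}

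Unadorned tensor products are over $K$, and derivations of algebras are
$K$-linear unless stated otherwise. A {\bf profinite algebra} is the dual
$A=C^*$ of a coalgebra. Its open ideals are the annihilators of the finite
dimensional subcoalgebras, and it is linearly compact. We write $J$ for its
Jacobson radical, so that $A/J$ is dual to the coradical of $C$. The continuous
dual of a linearly compact space $U$ is $U^\vee$; thus $A^\vee=C$.

A module is {\bf rational} if each of its elements is killed by an open ideal.
As in \cite{AW}, a right comodule $M$ is the same as a rational left
$A$-module, and a left comodule $N$ is the same as a rational right
$A$-module. We put $\Ae=A\otimes A^{\op}$ and
$B=A\hotimes A^{\op}=(C\otimes C^{\op})^*$. Rational bimodules, such as
$M\otimes N$, are the rational left $B$-modules. ``Noetherian'' means left and
right Noetherian.

\section{The Comparison Map}

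Let $X$ be a rational bimodule. A Hochschild cochain $A^{\otimes n}\to X$ is
{\bf continuous} if it factors through $(A/I)^{\otimes n}$ for an open ideal
$I$. The continuous cochains form a subcomplex $X\otimes C^{\otimes *}$, whose
cohomology $\Hc^*(A,X)$ evidently commutes with direct sums in $X$. By
\cite[4.9, 4.11]{AW}, the $\Hc^n(A,-)$ are the right derived functors of
$H^0(A,-)$ on rational bimodules, and
\[
\Cotor^*_C(M,N)=\Hc^*(A,M\otimes N).
\]
Inclusion of cochains gives a morphism of $\delta$-functors
\[
\theta_X\colon \Hc^*(A,X)\longrightarrow H^*(A,X),
\]
which is the identity in degree zero.

For a vector space $V$, let $E_V=C\otimes V\otimes C$, with the left action on
the first factor and the right action on the last. This is injective among
rational bimodules, and every rational bimodule embeds in some $E_V$.

\begin{defn}\rm
The algebra $A$ is {\bf good} if $\theta_{M\otimes N}$ is an isomorphism for
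all $M$ and $N$. A rational left module $M$ is {\bf acyclic} if
$H^n(A,M\otimes V\otimes C)=0$ for all $n>0$ and all $V$.
\end{defn}

A finite dimensional algebra is good, since all of its cochains are continuous.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(a)] $M$ is acyclic if and only if $\theta_{M\otimes N}$ is an
isomorphism for all $N$.
\item[(b)] If $H^n(A,E_V)=0$ for all $V$ and $1\le n\le r$, then every
$\theta_X$ is an isomorphism in degrees $\le r$. Hence $A$ is good if and only
if $C$ is acyclic, and in that case every rational left module is acyclic.
\item[(c)] If two terms of a short exact sequence of rational left modules are
acyclic, then so is the third.
\end{enumerate}
\end{lemma}
\begin{prf}
The groups $\Hc^n(A,M\otimes V\otimes C)=\Cotor^n_C(M,V\otimes C)$ vanish for
$n>0$. Parts (a) and (b) follow by dimension shifting, embedding $N$ in some
$V\otimes C$ and $X$ in some $E_V$, respectively. For (c), observe that
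$H^0(A,M\otimes V\otimes C)\cong M\otimes V$ is an exact functor of $M$. The
long exact cohomology sequence therefore remains exact when its terms of
degree zero are deleted.
\end{prf}

\begin{lemma}\label{lem:der}
If $A$, or a quotient of $A$ by a closed ideal, has a discontinuous derivation
into a rational bimodule, then $A$ is not good.
\end{lemma}
\begin{prf}
A discontinuous derivation of a quotient gives one of $A$. Inner derivations
into a rational bimodule $X$ are continuous, so the class of a discontinuous
derivation is not in the image of $\theta_X$. Now use lemma
\ref{lem:formal}(b).
\end{prf}

\section{Noetherian Algebras and Change of Rings}

We begin with some standard facts.

\begin{lemma}\label{lem:noeth}
Let $A=C^*$ be Noetherian.
\begin{enumerate}
\item[(a)] The powers of $J$ form a base of open ideals. Every finitely
generated module $U$ is linearly compact in its $J$-adic topology, and its
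submodules are closed.
\item[(b)] For such $U$ we have
$\Hom_A(U,V\otimes C)\cong V\otimes U^\vee$. On either side, $V\otimes C$ is an
injective $A$-module, and every nonzero module has a nonzero map to $C$.
\end{enumerate}
\end{lemma}
\begin{prf}
The ring $A/J$ is a product of finite dimensional simple algebras, and being
Noetherian it is finite dimensional. Each submodule of $A^r$ is finitely
generated, hence is a continuous image of a linearly compact space, hence is
closed. Thus $J^n$ is closed of finite codimension, and so is open. Every open
ideal contains a power of $J$. This gives (a).

Composition with the counit identifies $\Hom_A(U,V\otimes C)$ with the
continuous linear maps $U\to V$. This is an exact functor of $U$, so
$V\otimes C$ is injective by Baer's criterion. Finally, a nonzero module has a
simple subquotient, which is rational and therefore embeds in $C$.
\end{prf}

The next result says that acyclicity does not depend on the ring over which
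it is tested.

\begin{prop}\label{pr:change}
Let $A\to A'$ be a homomorphism of Noetherian profinite algebras, with dual
coalgebras $C$ and $C'$. Suppose that $A'$ is finitely generated as a right
$A$-module. Then every rational left $A'$-module $M$ is rational over $A$, and
\[
H^*(A,M\otimes V\otimes C)\ \cong\ H^*(A',M\otimes V\otimes C').
\]
In particular, $M$ is acyclic over $A$ if and only if it is acyclic over $A'$.
\end{prop}
\begin{prf}
Finite dimensional $A$-modules are killed by powers of $J$. Thus $M$ is
rational over $A$, and each open ideal of $A'$ contains some $A'J^n$.
Conversely, $A'J^n$ is a left ideal of finite codimension in $A'$, so it is
open. The topology of $A'$ is therefore its $J$-adic topology.

Let $X=M\otimes V\otimes C$, an $A'$-$A$-bimodule. By lemma \ref{lem:noeth},
$X$ is injective as a right $A$-module, and
$\Hom_A(A',X)\cong M\otimes V\otimes C'$ as $A'$-bimodules. We compute
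$\Ext^*_{A'\otimes A^{\op}}(A',X)$ in two ways.

Applying $A'\otimes_A-$ to the bar resolution of $A$ gives a free resolution
$A'\otimes A^{\otimes *}\otimes A$ of the bimodule $A'$. It yields the
Hochschild complex of $A$ with coefficients in $X$.

On the other hand, the terms of the bar resolution of $A'$ have the form
$A'\otimes W\otimes A'$ for vector spaces $W$, and
\[
\Ext^q_{A'\otimes A^{\op}}(A'\otimes W\otimes A',X)=\Ext^q_A(W\otimes A',X)=0
\qquad(q>0).
\]
This resolution may therefore be used as well. It yields the Hochschild
complex of $A'$ with coefficients in $\Hom_A(A',X)$.
\end{prf}

\begin{cor}\label{cor:change}
In the situation of proposition \ref{pr:change}, if $A$ is good then so is
$A'$. If $I$ is an ideal of $A$ such that $A/I$ is good, then every rational
left $A$-module killed by $I$ is acyclic.
\end{cor}
\begin{prf}
Combine the proposition with lemma \ref{lem:formal}(b).
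\end{prf}

\section{F-finite Fields}

The first lemma rests on the known fact that Frobenius kills the higher
homotopy groups of a simplicial commutative ring; see \cite[\S11]{BS}. We
include the short argument.

\begin{lemma}\label{lem:frob}
Let $R$ be a commutative $\mathbb{F}_p$-algebra whose Frobenius map $F$ is
flat. Let $P$ be a commutative $R$-algebra for which the map
$P\otimes_{R,F}R\to P$, $a\otimes r\mapsto a^pr$, is bijective. Then the
Hochschild chain complex $G_n=P^{\otimes_R(n+1)}$ has no homology in positive
degrees.
\end{lemma}
\begin{prf}
The $G_n$ form a simplicial commutative $R$-algebra, and
$g\otimes r\mapsto g^pr$ is an isomorphism $G_*\otimes_{R,F}R\to G_*$. Since
$F$ is flat, $H_n(G_*)$ is generated over $R$ by the classes of elements $z^p$,
where $z\in G_n$ has all of its faces equal to zero. For $n>0$, put
$w=s_0(z)\,s_1(z^{p-1})$. The simplicial identities give $d_1w=z^p$, and
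$d_iw=0$ for $i\ne1$. Thus $z^p$ is a boundary.
\end{prf}

\begin{prop}\label{pr:series}
If $K$ is F-finite, then $P=K[[x_1,\dots,x_d]]$ is good.
\end{prop}
\begin{prf}
Put $C=P^\vee$, $R=K[x_1,\dots,x_d]$ and $S=P\otimes_RP$. Since $P$ is flat
over $R$, the Koszul complex on the elements $x_i\otimes1-1\otimes x_i$ is a
free resolution of $S$ over $P\otimes P$. The same elements form a regular
sequence in $P\hotimes P$, with quotient $P$. Taking continuous duals, we see
that $\Ext^q_{P\otimes P}(S,E_V)$ is zero for $q>0$, and is the injective
$P$-module $V\otimes C$ for $q=0$. By change of rings,
\[
H^n(P,E_V)\ \cong\ \Ext^n_S(P,V\otimes C)\ \cong\
\Hom_P\bigl(\Tor^S_n(P,P),\,V\otimes C\bigr).
\]
Again by flatness, $\Tor^S_*(P,P)$ is the homology of the complex $G_*$ of
lemma \ref{lem:frob}.

Let $\kappa_1,\dots,\kappa_e$ be a basis of $K$ over $K^p$. The elements
$\kappa_jx_1^{\alpha_1}\cdots x_d^{\alpha_d}$ with $0\le\alpha_i<p$ form a basis
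of $R$ over $R^p$. Because $e$ is finite, they also form a basis of $P$ over
$P^p$. The hypotheses of lemma \ref{lem:frob} follow, and so $H^n(P,E_V)=0$ for
$n>0$.
\end{prf}

A Noetherian PI algebra need not be finite over its center, so proposition
\ref{pr:series} and corollary \ref{cor:change} are not yet enough. We use three
results of ring theory from \cite{MR}.
\begin{itemize}
\item A nil ideal of a Noetherian ring is nilpotent (Levitzki).
\item A nonzero ideal of a prime PI ring contains a nonzero central element
(Rowen; see \cite[\S13.6]{MR}).
\item Let $A$ be a prime PI ring, with central simple quotient ring $Q$. Let
$T$ be the subring of the center of $Q$ generated by the center of $A$ and the
coefficients of the characteristic polynomials of the elements of $A$. Then
every element of $A$ is integral over $T$, and the {\bf trace ring} $TA$ has a
nonzero ideal contained in $A$ \cite[\S13.9]{MR}.
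\end{itemize}

\begin{lemma}\label{lem:trace}
Let $A$ be a prime Noetherian profinite PI algebra, and put $A'=TA$. Then $A'$
is a Noetherian profinite algebra, finitely generated on each side over $A$,
and $cA'\subseteq A$ for some nonzero central $c\in A$. Moreover, $A'$ is a
finitely generated module over the image of a homomorphism from some
$K[[x_1,\dots,x_d]]$ to its center.
\end{lemma}
\begin{prf}
The element $c$ is supplied by the last two results just quoted. As an
$A$-bimodule, $A'$ is isomorphic to the ideal $cA'$ of $A$. It is therefore
finitely generated on each side, and is a Noetherian ring. Since $T$ is
central, $J^nA'=A'J^n$ is an ideal of $A'$ of finite codimension. By lemma
\ref{lem:noeth}, $A'=\varprojlim A'/J^nA'$ is profinite. Let $J'$ be its
radical.

Let $\fa$ be the ideal of $A'$ generated by $T\cap J'$. It is generated by
finitely many $y_1,\dots,y_d\in T\cap J'$. The image of $T$ in $A'/\fa$ is
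finite dimensional, because $T/(T\cap J')$ embeds in $A'/J'$. Hence the image
$\bar A$ of $A$ in $A'/\fa$ is algebraic over $K$. The radical of an algebraic
algebra is nil, so the image of $J$ in $\bar A$ is nilpotent by Levitzki's
theorem. It follows that $\bar A$ is finite dimensional, and hence so is
$A'/\fa$.

The $y_i$ are central and topologically nilpotent, so $x_i\mapsto y_i$ defines
a continuous homomorphism $K[[x_1,\dots,x_d]]\to A'$. Lifts of a basis of
$A'/\fa$ generate a $K[[x_1,\dots,x_d]]$-submodule of $A'$ which is both dense
and closed.
\end{prf}

\begin{thm}\label{th:PI}
Let $K$ be F-finite, and let $C$ be a coalgebra whose dual algebra $A$ is
Noetherian and satisfies a polynomial identity. Then for all comodules $M$ and
$N$ the comparison map is an isomorphism
\[
\Cotor^*_C(M,N)\ \cong\ H^*(A,M\otimes N).
\]
\end{thm}
\begin{prf}
By Noetherian induction we may assume that every proper quotient of $A$ is
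good. By corollary \ref{cor:change}, every rational left module with nonzero
annihilator is then acyclic. We must show that $C$ is acyclic.

Suppose first that $I_1I_2=0$ for nonzero ideals $I_1$ and $I_2$. Then $I_2C$
and $C/I_2C$ have nonzero annihilators, and $C$ is acyclic by lemma
\ref{lem:formal}(c).

Otherwise $A$ is prime. Take $A'$ and $c$ as in lemma \ref{lem:trace}, and let
$C'$ be the coalgebra dual to $A'$. By proposition \ref{pr:series} and
corollary \ref{cor:change}, $A'$ is good. Thus $C'$ is acyclic over $A'$, and
so over $A$ by proposition \ref{pr:change}. Dualizing the inclusion of right
$A$-modules $A\subseteq A'$ gives an exact sequence of rational left modules
\[
0\longrightarrow (A'/A)^\vee\longrightarrow C'\longrightarrow C
\longrightarrow 0 .
\]
The first term is killed by $c$, so it is acyclic. Lemma \ref{lem:formal}(c)
completes the proof.
\end{prf}

\begin{cor}
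Let $K$ be F-finite and let $A$ be any Noetherian profinite algebra. If
$A/\mathrm{Ann}(M)$ satisfies a polynomial identity, then
$\Cotor^*_C(M,N)\cong H^*(A,M\otimes N)$ for all $N$.
\end{cor}
\begin{prf}
Apply the theorem to $A/\mathrm{Ann}(M)$, and then use corollary
\ref{cor:change} and lemma \ref{lem:formal}(a).
\end{prf}

\section{Fields with Many Derivations}

Let $\Omega_K$ denote the space of K\"ahler differentials of $K$ over
$\mathbb{Z}$. It is infinite dimensional exactly when $K$ has infinite
transcendence degree over $\mathbb{Q}$, or has characteristic $p$ with
$[K:K^p]$ infinite. In that case, derivations of $K$ can be combined into a
derivation of $A$ which is $K$-linear ``at infinity''. The last step of the
following proof is a gliding hump argument in the manner of Chase \cite{Cha}.

\begin{thm}\label{th:large}
Suppose that $\Omega_K$ is infinite dimensional, and let $C$ be any coalgebra
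over $K$. Then $A=C^*$ is good if and only if $C$ is finite dimensional. If $C$
is infinite dimensional, then for some $V$ one of the groups
$H^1(A,C\otimes V\otimes C)$ and $H^2(A,C\otimes V\otimes C)$ is nonzero.
\end{thm}
\begin{prf}
Assume that $C$ is infinite dimensional and that these groups vanish for all
$V$. By lemma \ref{lem:formal}(b), every $\theta_X$ is an isomorphism in degrees
$\le2$. Choose a strictly increasing chain $C_1\subset C_2\subset\cdots$ of
finite dimensional subcoalgebras. Put $A_n=C_n^*$, let
$\pi_n\colon A\to A_n$ be the projection, and fix a basis of each $A_n$.

Choose elements of $K$ whose differentials form a basis of $\Omega_K$. The
coordinate functions for this basis give infinitely many derivations of the
ring $K$, and each scalar is killed by all but finitely many of them. We can
therefore choose distinct ones $\partial_1,\partial_2,\dots$ such that
$\partial_n$ kills the structure constants of $A_n$. There are $t_n\in K$ with
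$\partial_nt_n=1$, and each $\lambda\in K$ satisfies $\partial_n\lambda=0$ for
all large $n$.

Let $D_n\colon A_n\to A_n$ apply $\partial_n$ to each coordinate. This map is
additive, obeys the Leibniz rule, and satisfies
\begin{equation}\label{eq:semilinear}
D_n(\lambda a)=\lambda D_n(a)+(\partial_n\lambda)\,a\qquad(\lambda\in K).
\end{equation}
Consequently
\[
D\colon A\longrightarrow Q:=\prod A_n\Big/\bigoplus A_n,\qquad
D(a)=(D_n\pi_na)_n,
\]
is a $K$-linear derivation.

Since $\Hc^2$ commutes with direct sums, our assumption gives
$H^2(A,\bigoplus A_n)=\bigoplus H^2(A,A_n)$. This injects into
$H^2(A,\prod A_n)=\prod H^2(A,A_n)$, so the connecting map
$H^1(A,Q)\to H^2(A,\bigoplus A_n)$ is zero. Inner derivations into $Q$ lift to
$\prod A_n$, and hence $D$ lifts to a $K$-linear derivation
$(\delta_n)\colon A\to\prod A_n$. Each $\delta_n$ is continuous, because
$\theta_{A_n}$ is onto in degree one. The additive maps
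$e_n=D_n\pi_n-\delta_n$ thus have the following properties.
\begin{enumerate}
\item[(i)] For each $a\in A$ we have $e_n(a)=0$ for all large $n$.
\item[(ii)] There are finite dimensional subspaces
$W_1\subseteq W_2\subseteq\cdots$ of $C$ such that $e_n$ vanishes on
$W_n^\perp$.
\item[(iii)] If $W\subseteq C$ is finite dimensional, then $e_n$ is nonzero on
$W^\perp$ for all large $n$.
\end{enumerate}
To see (iii), note that for large $n$ we have $C_n\not\subseteq W$, so there is
$b\in W^\perp$ with $\pi_nb\ne0$. By (\ref{eq:semilinear}),
$e_n(t_nb)-t_ne_n(b)=\pi_nb$.

Start with $n_0=1$ and $a_0=0$. Using (iii), choose successively $n_k>n_{k-1}$
and $a_k\in a_{k-1}+W_{n_{k-1}}^\perp$ with $e_{n_k}(a_k)\ne0$. The restrictions
of the $a_k$ to the $W_{n_k}$ are compatible, so they extend to a single
functional $a\in C^*$. By (ii), $e_{n_k}(a)=e_{n_k}(a_k)\neq0$ for all $k\ge1$.
This contradicts (i).
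\end{prf}

\section{Characteristic Zero}

The fields not covered by the last two sections are those of finite
transcendence degree over $\mathbb{Q}$. The results of this section hold over
every field of characteristic zero. The idea is that the vanishing of a
differential is witnessed by finitely many equations, whereas a general
element of $A$ depends on infinitely many parameters.

Suppose that $C$ has countably infinite dimension. Write $C$ as an increasing
union of finite dimensional subcoalgebras $C_n$, so that $A=\varprojlim A_n$
with $A_n=C_n^*$. Fix $x_1,x_2,\ldots\in A$ with dense linear span. Let
$\Omega$ be the left $B$-module generated by symbols $da$, for $a\in A$,
subject to the relations
\[
d(a+b)=da+db,\quad d(\lambda a)=\lambda\,da,\quad
d(ab)=a\,db+da\,b,\quad dx_i=0 .
\]
Here a $B$-module is viewed as a bimodule by way of $\Ae\to B$.

\begin{prop}\label{pr:sard}
If $K$ has characteristic zero, then $\Omega\ne0$.
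\end{prop}
\begin{prf}
By a {\it pattern} we mean a finite system of equations in unknown algebra
elements $u_1,\dots,u_r$ and unknown scalars $\lambda_1,\dots,\lambda_m$, each
of one of the forms
\[
u_k=u_i+u_j,\qquad u_k=\lambda_lu_i,\qquad u_k=u_iu_j,\qquad u_k=x_i .
\]
There are countably many patterns. Given a solution $(u,\lambda)$ in $A$, the
corresponding {\it linearized} equations are
\[
v_k=v_i+v_j,\qquad v_k=\lambda_lv_i,\qquad v_k=u_iv_j+v_iu_j,\qquad v_k=0 .
\]
Say that $a$ {\it has pattern} $\sigma$ if $\sigma$ has a solution with $u_1=a$
whose linearized equations force $v_1=0$ in every $B$-module. If $da=0$, then
this follows from finitely many of the defining relations of $\Omega$, and so
$a$ has some pattern. We will construct an element which has none.

Fix $n$ and a pattern $\sigma$ with $m$ scalar unknowns. We claim that the
images in $A_n$ of the elements with pattern $\sigma$ lie in a Zariski closed
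set of dimension at most $m$. Let $Z$ be the closed subscheme of the affine
space $A_n^r\times K^m$ defined by $\sigma$, and let $f\colon Z\to A_n$ be the
coordinate $u_1$. Let $S\subseteq Z(K)$ consist of the images of the solutions
which witness that some element has pattern $\sigma$. Consider a tangent
vector to $Z$ at $z\in S$ whose $m$ scalar components vanish. It is a solution
of the linearized equations in the $B$-module $A_n$, so it is killed by $df_z$.
Thus $df_z$ has rank at most $m$.

Now let $Z'$ be an irreducible component of the Zariski closure of $S$, with
its reduced structure. By generic smoothness, which is where characteristic
zero is used, the differential of $f|_{Z'}$ has rank $\dim\overline{f(Z')}$ on a
dense open subset of $Z'$. This subset meets $S$, and tangent vectors to $Z'$
are tangent to $Z$. Hence $\dim\overline{f(Z')}\le m$, which proves the claim.

List the patterns as $\sigma_1,\sigma_2,\dots$, and start with $n_0=1$ and
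$a_0=0$. Given $a_{k-1}\in A_{n_{k-1}}$, choose $n_k>n_{k-1}$ so large that the
fiber of $A_{n_k}\to A_{n_{k-1}}$ over $a_{k-1}$ has dimension greater than the
number of scalar unknowns in $\sigma_k$. Since $K$ is infinite, the claim
provides a point $a_k$ of this fiber which is not the image of any element with
pattern $\sigma_k$. The element $a=(a_k)$ of $A$ has no pattern, so $da\ne0$.
\end{prf}

\begin{thm}\label{th:zero}
Let $K$ have characteristic zero. If $C$ is infinite dimensional and
$A\hotimes A^{\op}$ is Noetherian, then $A$ has a discontinuous derivation into
$C\otimes C$. In particular, $A$ is not good.
\end{thm}
\begin{prf}
Apply lemma \ref{lem:noeth} to $B$. Part (a) shows that $B^\vee=C\otimes C$ has
countable dimension, so proposition \ref{pr:sard} applies. Part (b) then gives a
nonzero $B$-module map $\Omega\to C\otimes C$. Its composite with $d$ is a
nonzero derivation which vanishes on a dense subspace of $A$.
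\end{prf}

The hypothesis holds, for instance, when $A$ is the completion of a connected
graded algebra $R$ such that $R\otimes R^{\op}$ is Noetherian. No polynomial
identity is required.

\begin{cor}\label{cor:zeroPI}
Let $K$ have characteristic zero. If $A$ is an infinite dimensional profinite
PI algebra and $A/J$ is finite dimensional, then $A$ is not good.
\end{cor}

The proof uses a lemma which is valid over any field. It is a variant of a
standard fact about extensions of rational modules; compare the introduction to
\cite{Pos}.

\begin{lemma}\label{lem:fg}
If $A$ is good and $A/J$ is finite dimensional, then the powers of $J$ form a
base of open ideals. If in addition $A$ is commutative, then it is Noetherian.
\end{lemma}
\begin{prf}
Put $S=A/J$, $U=J/\overline{J^2}$ and $X=\Hom_K(S^e,K)$. The bimodule $X$ is
finite dimensional and injective over $S^e$, so $H^2(S,X)=0$. The obstruction
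to extending a bimodule map $U\to X$ to a derivation $A/\overline{J^2}\to X$
lies in this group, so every such map extends. These maps correspond to
arbitrary linear functionals on $U$. By lemma \ref{lem:der}, all functionals on
the linearly compact space $U$ are continuous, and so $U$ is finite
dimensional.

Lifts of a basis of $U$ generate a left ideal which is closed, and which is
dense in $J$ by Nakayama's lemma. Thus $J$ is finitely generated, and each $J^n$
is closed and of finite codimension. In the commutative case, $A$ is $J$-adically
complete and has Noetherian associated graded ring.
\end{prf}

\noindent{\bf Proof of corollary \ref{cor:zeroPI}.}
Suppose that $A$ is good, so that lemma \ref{lem:fg} applies. Consider a chain
of closed ideals $I_\alpha$. If the closure of their union contains $J^n$, then
$J^n\subseteq I_\alpha+J^{n+1}$ for some $\alpha$. Iterating, and using that
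$I_\alpha$ is closed, we get $J^n\subseteq I_\alpha$. By Zorn's lemma, $A$
therefore has an infinite dimensional profinite quotient $A'$ in which every
nonzero closed ideal is open.

The radical $J'$ of $A'$ is not nilpotent. If two nonzero ideals of $A'$ had
product zero, then so would their closures, each of which contains a power of
$J'$. Hence $A'$ is prime. By Rowen's theorem, $J'$ contains a central element
$t\ne0$. The ideal $tA'$ is closed, hence open, so $A'$ is a finitely generated
$K[[t]]$-module. Thus $A'\hotimes A'^{\op}$ is finite over a central image of
$K[[t_1,t_2]]$, and is Noetherian. Theorem \ref{th:zero} and lemma
\ref{lem:der} now give a contradiction.
\hspace*{\fill}$\blacksquare$

\section{Cotensor Product}

We can now state the classification. Note that by lemma \ref{lem:noeth}, the
hypothesis on the coradical is automatic when $A$ is Noetherian.

\begin{thm}\label{th:main}
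Let $C$ be a coalgebra with finite dimensional coradical over an arbitrary
field $K$, and suppose that $A=C^*$ satisfies a polynomial identity.
\begin{enumerate}
\item[(a)] If $K$ is not F-finite, then $A$ is good if and only if it is finite
dimensional.
\item[(b)] If $K$ is F-finite and $A$ is Noetherian, then $A$ is good.
\item[(c)] If $K$ is F-finite and $C$ is cocommutative, then $A$ is good if and
only if it is Noetherian.
\end{enumerate}
\end{thm}
\begin{prf}
Part (a) is theorem \ref{th:large} in characteristic $p$, and corollary
\ref{cor:zeroPI} in characteristic zero. Part (b) is theorem \ref{th:PI}. Part
(c) follows from (b) and lemma \ref{lem:fg}.
\end{prf}

Even when $A$ is not good, (\ref{eq:main}) may hold for particular infinite
dimensional comodules. In the commutative case the pairs can be described
exactly. A comodule $M$ over the dual of a Noetherian algebra is {\bf artinian}
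when $M^*$ is a finitely generated module.

\begin{thm}\label{th:pairs}
Suppose that $K$ is not F-finite, that $A$ is commutative and Noetherian, and
that $M$ and $N$ are artinian. Then the comparison map
$\Cotor^*_C(M,N)\to H^*(A,M\otimes N)$ is an isomorphism if and only if
$M\Box N$ is finite dimensional.
\end{thm}
\begin{prf}
The ring $B$ is commutative and Noetherian. By lemma \ref{lem:noeth}, $E_V$ is
an injective cogenerator for $B$-modules whenever $V\ne0$. It follows that
$\Hc^*(A,X)=\Ext^*_B(A,X)$, and that $\theta_X$ is induced by the natural map
$B\Lotimes_{\Ae}A\to A$. Let $Y$ be the cone of this map, and let $\Sigma$ be
the set of primes $\fq$ of $B$ such that $Y\Lotimes_Bk(\fq)\ne0$, where $k(\fq)$
is the residue field.

Let $W$ be a finitely generated $B$-module, let $V\neq0$, and put
$X=V\otimes W^\vee=\Hom_B(W,E_V)$. Then $\theta_X$ is an isomorphism if and only
if $\mathbf{R}\Hom_B(Y,X)=0$, that is, if and only if $Y\Lotimes_BW=0$. A complex
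over a commutative Noetherian ring is exact if and only if its derived tensor
product with every residue field is exact \cite[2.12]{Nee}. So $\theta_X$ is an
isomorphism if and only if the support of $W$ misses $\Sigma$.

The kernel of $B\to A$ is generated by the elements $a\otimes1-1\otimes a$. If
one of these is not in $\fq$, then it acts both invertibly and as zero on
$\Tor^{\Ae}_*(A,k(\fq))$ and on $\Tor^B_*(A,k(\fq))$, so these groups vanish.
Hence $\Sigma\subseteq\mathrm{Spec}\,A$, and we obtain the following criterion:
\begin{equation}\label{eq:supp}
\theta_X\mbox{ is an isomorphism}\iff
\mathrm{Supp}(W\otimes_BA)\cap\Sigma=\emptyset .
\end{equation}

Take $W=(A/\fp)\hotimes A$ for a prime $\fp$ of $A$, so that
$W\otimes_BA=A/\fp$. By (\ref{eq:supp}), the closure of $\fp$ misses $\Sigma$ if
and only if $(A/\fp)^\vee$ is acyclic. By proposition \ref{pr:change} and theorem
\ref{th:main}(a), this happens if and only if $\fp$ is maximal. A closed subset
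of $\mathrm{Spec}\,A$ therefore misses $\Sigma$ exactly when it consists of
maximal ideals.

Finally, take $W=(M\otimes N)^*$ and $V=K$. The module $W\otimes_BA$ is
supported at maximal ideals if and only if it is finite dimensional, and its
continuous dual is $\Hom_B(A,M\otimes N)=M\Box N$.
\end{prf}

Two examples show that the finiteness hypotheses in parts (b) and (c) of
theorem \ref{th:main} cannot be omitted. The first uses the smallness of
$\mathbb{F}_p[[x]]\otimes\mathbb{F}_p[[x]]$ in its completion, an idea which was
exploited for discrete group homology by Ivanov and Mikhailov \cite{IM}.

\begin{exmp}\rm
Let $K=\mathbb{F}_p$, $\Lambda=K[[x]]$ and $S=K[[x_1,x_2]]$. Let $\fm$ be the
maximal ideal of $S$, and let $S_0=\Lambda\otimes\Lambda\subset S$. The
square-zero extension $A=\Lambda\oplus S$ is a local PI algebra, topologically
generated by two elements. We show that it is not good.

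Consider the elements $f=h/g$ of $S$, where $g,h\in S_0$ are sums of at most $r$
pure tensors and $g$ has order $e$. The class of $f$ modulo $\fm^n$ is
determined by those of $g$ and $h$ modulo $\fm^{n+e}$. So at most $p^{4r(n+e)}$
of the $p^{n(n+1)/2}$ classes occur, and these $f$ form a set of Haar measure
zero. Hence some $f\in S$ lies outside the fraction field of $S_0$.

There is thus an $S_0$-linear map from $S$ to its fraction field which kills
$S_0$ and sends $f$ to $1$. Follow it by an $S$-linear map to the injective
module $S^\vee$ which does not kill $1$. The composite, extended by zero on
$\Lambda$, is a discontinuous derivation $A\to S^\vee$. By lemma \ref{lem:der},
neither $A$ nor the free algebra $\mathbb{F}_p\langle\!\langle x,y\rangle\!\rangle$,
of which $A$ is a quotient, is good.
\end{exmp}

\begin{exmp}\rm
Let $K$ be an infinite perfect field of characteristic $p$. Then
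$A=K^{\mathbb{N}}$ is good, although it is not Noetherian. Indeed, a rational
bimodule is a direct sum $\bigoplus X_{ij}$. If $t\in A$ has distinct
coordinates, then $t\otimes1-1\otimes t$ acts invertibly on the sum of the terms
with $i\ne j$, which therefore has no cohomology. The sum $X$ of the other terms
is symmetric, so its Hochschild complex is $\Hom_A(G_*,X)$. By lemma
\ref{lem:frob} with $R=K$, the complex $G_*$ is a free resolution of the
$A$-module $A$, and hence $H^n(A,X)=0$ for $n>0$. By contrast,
$\mathbb{C}^{\mathbb{N}}$ is not good, by theorem \ref{th:large}.
\end{exmp}

Two questions remain open. Over a field of finite transcendence degree over
$\mathbb{Q}$, we do not know whether the conclusion of theorem \ref{th:large}
holds for every coalgebra; our methods do not decide whether
$\mathbb{Q}^{\mathbb{N}}$ is good. Over an F-finite field, we have no
characterization of all good algebras, and in particular we do not know whether
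a good Noetherian algebra must satisfy a polynomial identity.

\end{document}
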